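\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The quantified Katznelson-Tzafriri theorem]{A short proof of the quantified Katznelson-Tzafriri theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a power-bounded operator whose spectrum meets the unit circle only at $1$. A theorem of Seifert bounds $\|T^n(I-T)\|$ in terms of the growth of $\|R(\e^{\ii\theta},T)\|$ as $\theta\to0$. This paper gives a short proof of that theorem, in full generality and with an explicit constant. The proof uses one fixed cut-off function and a single integration by parts. Short proofs are also given of the two accompanying results on resolvent growth of order $|\theta|^{-\alpha}$: the bound is optimal on Banach spaces, and its logarithmic factor disappears on Hilbert spaces. The first of these is extended from $\alpha>2$ to all $\alpha>1$.
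\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the long-time behaviour of the powers of an operator rests on the following result of Katznelson and Tzafriri \cite[Theorem~1]{KT}, in which $\T$ denotes the unit circle; an account of its many descendants may be found in \cite{BS}.

\begin{thm}\label{thm:KT}
A power-bounded operator $T$ on a complex Banach space satisfies $\|T^n(I-T)\|\to0$ as $n\to\infty$ precisely when $\sigma(T)\cap\T\subset\{1\}$.
\end{thm}

Seifert \cite[Theorem~2.11]{Se16} attached a rate to this statement. He showed that, if $\sigma(T)\cap\T=\{1\}$ and $\|R(\e^{\ii\theta},T)\|\leq m(|\theta|)$ for a continuous non-increasing function $m$, then
\begin{equation}\label{eq:rate}
\|T^n(I-T)\|=O\big(m_{\log}^{-1}(cn)\big),\quad n\to\infty,
\end{equation}
for every $c\in(0,1)$, where $m_{\log}(\theta):=m(\theta)\log(1+m(\theta)/\theta)$.

Three proofs of \eqref{eq:rate} appear in the literature. The original one, modelled on \cite{BD} and \cite{Mar}, is a contour argument of Newman type. It involves an auxiliary factor built from the Cayley transform, and separate estimates along several circles, arcs and rays. The other two follow the Fourier method of \cite{Ing}, \cite{BCT} and \cite{CS}, and both pass through a more general Tauberian theorem for sequences. They cut out the frequencies near $\theta=0$, and then integrate the remainder by parts $k$ times, where $k$ grows with $n$ and is optimised by means of Stirling's formula. The difficulty is that the cut-off function has to withstand all these differentiations. Seifert \cite{Se15} takes it to be piecewise linear and sums the resulting boundary terms. Pritchard and Seifert \cite{PS} construct instead a sequence of cut-off functions with controlled derivatives of high order, a device used also in \cite{Deb}.

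The purpose of this paper is to show that the difficulty can be avoided altogether. The low frequencies are removed as in \cite{Se15}, and no novelty is claimed for that step. What remains is an integral $J(1)$ over the unit circle, and the new step is to differentiate the corresponding integral $J(r)$ with respect to the \textsl{radius} of the circle. By the Cauchy-Riemann equations, $J'(r)$ involves only the short arcs on which the cut-off function is not constant, and there the factor $1-\lambda$ in the integrand is small. Thus $J$ is nearly constant, and for a suitable $r<1$ it is small simply because $r^n$ is. No contour has to be constructed, no derivative of the resolvent is estimated, and any standard bump function will serve. Moving a non-holomorphic integrand off a curve in this way is an instance of the Cauchy-Green formula, and the idea is familiar in other settings from \cite{Dyn} and \cite{MM}.

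Section~\ref{sec:general} contains the complete proof of \eqref{eq:rate}; see Theorem~\ref{thm:main}. Section~\ref{sec:poly}, which is not needed for that proof, turns to resolvents of polynomial growth and gives short proofs of the two principal results of \cite[Section~3]{Se16}. These concern the optimality of \eqref{eq:rate} on Banach spaces (Theorem~\ref{thm:Banach}) and its improvement on Hilbert spaces (Theorem~\ref{thm:Hilbert}). The former is obtained in a stronger form, which answers a question left open in \cite[Remark~3.8]{Se16}. None of the proofs depends on a result from the papers mentioned above.

All spaces are complex, and $\B(X)$ is the algebra of bounded operators on the Banach space $X$. The spectrum, the resolvent set and the spectral radius of $T\in\B(X)$ are written $\sigma(T)$, $\rho(T)$ and $r(T)$, and $R(\lambda,T):=(\lambda-T)^{-1}$ for $\lambda\in\rho(T)$. The operator $T$ is power-bounded if $M:=\sup\{\|T^n\|:n\geq0\}$ is finite, and $M$ keeps this meaning throughout.

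\section{The general upper bound}\label{sec:general}

Let $T\in\B(X)$ be power-bounded, with $\sigma(T)\cap\T=\{1\}$. As in \cite{Se16}, a continuous non-increasing function $m:(0,\pi]\to(0,\infty)$ is called a \textsl{dominating function} for the resolvent of $T$ if $\|R(\e^{\ii\theta},T)\|\leq m(|\theta|)$ for $0<|\theta|\leq\pi$. Since $1\in\sigma(T)$, such a function satisfies
$$m(\theta)\geq|1-\e^{\ii\theta}|^{-1}\geq\theta^{-1},\quad 0<\theta\leq\pi.$$
The function
$$m_{\log}(\theta):=m(\theta)\log\left(1+\frac{m(\theta)}{\theta}\right)$$
is continuous, strictly decreasing and unbounded, so it has an inverse $m_{\log}^{-1}$ which maps $[m_{\log}(1),\infty)$ onto $(0,1]$.

Fix, once and for all, a smooth even function $\varphi:\RR\to[0,1]$ which equals $1$ on $[0,1]$, is non-increasing on $[1,2]$ and vanishes on $[2,\infty)$. Let
$$\kappa(s):=\frac{1}{2\pi}\int_\RR\e^{\ii s\theta}\varphi(\theta)\,\dd\theta\quad\mbox{and}\quad K:=\int_\RR|\kappa'(s)|\,\dd s.$$
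Then $\kappa$ is a Schwartz function and $K$ is a finite absolute constant. Given $\ep\in(0,1]$ and $n\geq0$, let $\psi_\ep(\theta):=1-\varphi(\theta/\ep)$ and $E_\ep:=\{\theta\in\RR:\ep\leq|\theta|\leq\pi\}$, and define
\begin{equation}\label{eq:J}
F(\lambda):=\lambda^{n+1}(1-\lambda)R(\lambda,T),\qquad
J(r):=\frac{1}{2\pi}\int_{E_\ep}\psi_\ep(\theta)F(r\e^{\ii\theta})\,\dd\theta.
\end{equation}
The function $F$ is holomorphic on $\rho(T)$. Hence $J$ is defined and smooth on the open set of those $r>0$ for which $r\e^{\ii\theta}\in\rho(T)$ for all $\theta\in E_\ep$, and this set contains $[1,\infty)$. The first step, which is essentially taken from the proof of \cite[Theorem~2.1]{Se15}, is to compare $T^n(I-T)$ with $J(1)$.

\begin{lem}\label{lem:low}
For all $\ep\in(0,1]$ and $n\geq0$, $\|T^n(I-T)-J(1)\|\leq KM\ep$.
\end{lem}

\begin{proof}[\textsc{Proof}]
For $|\lambda|>1$ one has $F(\lambda)=\sum_{j\geq0}(\lambda^{n-j}-\lambda^{n-j+1})T^j$, and for $k\in\ZZ$
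$$\frac{1}{2\pi}\int_{E_\ep}\e^{\ii k\theta}\psi_\ep(\theta)\,\dd\theta=\delta_{k,0}-\ep\kappa(\ep k).$$
Integrating term by term therefore gives, for $r>1$,
$$J(r)-T^n(I-T)=\ep\sum_{j=0}^\infty r^{n-j}\Big(r\kappa\big(\ep(n-j+1)\big)-\kappa\big(\ep(n-j)\big)\Big)T^j.$$
Now let $r\to1+$. By dominated convergence,
$$\|J(1)-T^n(I-T)\|\leq M\ep\sum_{k\in\ZZ}\big|\kappa(\ep(k+1))-\kappa(\ep k)\big|\leq KM\ep,$$
as required.
\end{proof}

The main result is \cite[Theorem~2.11]{Se16}, with the implied constant and the range of $n$ made explicit.

\begin{thm}\label{thm:main}
Suppose that $T$ is a power-bounded operator on a complex Banach space, that $\sigma(T)\cap\T=\{1\}$ and that $m$ is a dominating function for the resolvent of $T$. If $c\in(0,1)$, then
$$\|T^n(I-T)\|\leq\left(KM+\frac{4}{1-c}\right)m_{\log}^{-1}(cn)$$
for every integer $n\geq m_{\log}(1)/c$.
\end{thm}

\begin{proof}[\textsc{Proof}]
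Let $\ep:=m_{\log}^{-1}(cn)$, $\mu:=m(\ep)$ and $r_0:=1-c/\mu$. Since $\mu\geq\ep^{-1}\geq1$, it follows that $r_0>0$ and $1-r_0\leq\ep$. Moreover, the equation $cn=\mu\log(1+\mu/\ep)$ gives
\begin{equation}\label{eq:choice}
\mu r_0^n\leq\mu\e^{-cn/\mu}\leq\ep\quad\mbox{and}\quad\mu\leq\frac{cn}{\log2}\leq2n.
\end{equation}
Let $r_0\leq r\leq1$ and $\theta\in E_\ep$. Then $(1-r)\|R(\e^{\ii\theta},T)\|\leq c$, so the Neumann series about $\e^{\ii\theta}$ shows that $r\e^{\ii\theta}\in\rho(T)$ and that
\begin{equation}\label{eq:F}
\|F(r\e^{\ii\theta})\|\leq\frac{\mu}{1-c}\,r^{n+1}|1-r\e^{\ii\theta}|.
\end{equation}
In particular, $\|J(r_0)\|\leq2\mu r_0^n/(1-c)$.

Since $F$ is holomorphic, $r\partial_rF(r\e^{\ii\theta})=-\ii\partial_\theta F(r\e^{\ii\theta})$. Differentiating \eqref{eq:J} and integrating by parts thus gives
\begin{equation}\label{eq:key}
J'(r)=\frac{\ii}{2\pi r}\int_{E_\ep}\psi_\ep'(\theta)F(r\e^{\ii\theta})\,\dd\theta,\quad r_0\leq r\leq1,
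\end{equation}
because the boundary terms vanish at $\pm\ep$ and cancel at $\pm\pi$. Here $\int|\psi_\ep'|=2$, and on the support of $\psi_\ep'$ one has $|1-r\e^{\ii\theta}|\leq1-r+|\theta|\leq3\ep$. Hence $\|J'(r)\|\leq\ep\mu r^n/(1-c)$ by \eqref{eq:F}, and \eqref{eq:choice} yields
$$\|J(1)\|\leq\|J(r_0)\|+\int_{r_0}^1\|J'(r)\|\,\dd r\leq\frac{1}{1-c}\left(2\mu r_0^n+\frac{\ep\mu}{n+1}\right)\leq\frac{4\ep}{1-c}.$$
Combining this with Lemma~\ref{lem:low} proves the theorem.
\end{proof}

\begin{rem}
The cut-off function cannot be extended holomorphically, and \eqref{eq:key} measures the cost of extending it to be constant along rays instead. That cost is of order $\ep\,m(\ep)/n$, which is not exponentially small. It does not need to be, since an error of order $\ep$ has already been accepted in Lemma~\ref{lem:low}. This is why the derivatives of high order in \cite{Se15} and \cite{PS} can be dispensed with. The argument does rely on holomorphy, so it does not replace the part of \cite{Se15} which deals with boundary functions of finite smoothness.
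\end{rem}

\section{Optimality for resolvents of polynomial growth}\label{sec:poly}

Suppose now that $\|R(\e^{\ii\theta},T)\|=O(|\theta|^{-\alpha})$ as $\theta\to0$, where $\alpha\geq1$. Then $m(\theta)=C\theta^{-\alpha}$ is a dominating function for some $C>0$, and Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:poly}
\|T^n(I-T)\|=O\left(\Big(\frac{\log n}{n}\Big)^{1/\alpha}\right),\quad n\to\infty.
\end{equation}
For $\alpha>2$, it is shown in \cite[Theorem~3.6]{Se16} that this rate can be attained along a subsequence. The proof adapts \cite{BT}, and it requires a delicate construction of complex measures as well as a form of Levinson's theorem. The next result covers all $\alpha>1$ and all large $n$. Its building block is a discrete version of the example of Greiner, Voigt and Wolff \cite{GVW}, namely the shift on the intersection of a sup-normed space with an exponentially weighted $L^1$-space. Binomial weights also play a part in \cite[Remark~3.7]{Se16}.

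\begin{thm}\label{thm:Banach}
For each $\alpha>1$ there is a contraction $T$ on a complex Banach space such that $\sigma(T)\cap\T=\{1\}$, $\|R(\e^{\ii\theta},T)\|=O(|\theta|^{-\alpha})$ as $\theta\to0$, and
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\Big(\frac{n}{\log n}\Big)^{1/\alpha}\|T^n(I-T)\|>0.
\end{equation}
\end{thm}

\begin{proof}[\textsc{Proof}]
Let $\ep\in(0,\frac12]$ be so small that $N:=\ep^{1-\alpha}\geq2$, and let $q:=1-1/N$. Denote by $X_\ep$ the space of complex sequences $x=(x_k)_{k\geq0}$ for which
$$p(x):=\frac1N\sum_{k=0}^\infty q^{-k}|x_k|$$
is finite, with the norm $\|x\|:=\max\{\|x\|_\infty,p(x)\}$. Since $\|x\|_\infty\leq\|x\|_1\leq Np(x)$, this norm is equivalent to $p$, and $X_\ep$ is complete. The left shift $S$ is a contraction on $X_\ep$, and $p(Sx)\leq qp(x)$, so $r(S)\leq q$. For $|z|\geq1$, the vector $y:=R(z,S)x=\sum_{j\geq0}z^{-j-1}S^jx$ satisfies $\|y\|_\infty\leq\|x\|_1\leq Np(x)$ and $p(y)\leq\sum_{j\geq0}q^jp(x)=Np(x)$. Thus $\|R(z,S)\|\leq N$ for $|z|\geq1$, and also $\|R(z,S)\|\leq(|z|-1)^{-1}$ for $|z|>1$.

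Consider the contraction
$$T_\ep:=\e^{\ii\ep}\big((1-\ep)I+\ep S\big).$$
Given $\lambda\in\T$, let $d:=|\lambda-\e^{\ii\ep}|$ and write $\lambda-T_\ep=\ep\e^{\ii\ep}(z-S)$, where
$$\ep z=\lambda\e^{-\ii\ep}-(1-\ep),\qquad|\ep z|^2=\ep^2+(1-\ep)d^2.$$
Then $|z|\geq1$, so $\lambda\in\rho(T_\ep)$ and $\|R(\lambda,T_\ep)\|\leq N/\ep=\ep^{-\alpha}$. If $d\geq\ep/2$, then in addition
\begin{equation}\label{eq:far}
\|R(\lambda,T_\ep)\|\leq\frac{1}{|\ep z|-\ep}=\frac{|\ep z|+\ep}{(1-\ep)d^2}\leq\frac{2(d+2\ep)}{d^2}\leq\frac{10}{d}.
\end{equation}
In particular, $\|R(1,T_\ep)\|\leq20/\ep$. Use the bound $\ep^{-\alpha}$ when $|1-\lambda|\leq2\ep$, and use \eqref{eq:far} otherwise, noting that then $d\geq|1-\lambda|/2>\ep$. This gives
\begin{equation}\label{eq:uniform}
\|R(\lambda,T_\ep)\|\leq10\cdot2^\alpha|1-\lambda|^{-\alpha},\quad\lambda\in\T\backslash\{1\}.
\end{equation}

Next, for $n\geq1$, let $\ep_n$ be the unique solution in $(0,1)$ of the equation $24n=(\alpha-1)\ep^{-\alpha}\log(1/\ep)$, so that
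\begin{equation}\label{eq:epn}
\ep_n^\alpha\sim\frac{\alpha-1}{24\alpha}\cdot\frac{\log n}{n},\quad n\to\infty.
\end{equation}
Let $n$ be large and take $\ep=\ep_n$ above. Then $N$ is large and $\nu:=n\ep=\frac{1}{24}N\log N\geq1$. Let $x$ be the indicator sequence of the set $\{k\geq0:|k-\nu|\leq2\sqrt{\nu}\}$. This set has at most $5\sqrt{\nu}$ elements, none of them exceeding $3\nu$. Since $q^{-1}\leq\e^{2/N}$,
$$p(x)\leq\frac{5\sqrt{\nu}}{N}\,\e^{6\nu/N}\leq\frac{2\sqrt{\log N}}{N^{1/4}}.$$
Hence there exists $n_0$ such that, for all $n\geq n_0$, the construction applies and $\|x\|\leq1$. The binomial distribution with parameters $n$ and $\ep$ has mean $\nu$ and variance at most $\nu$, so Chebyshev's inequality gives
$$\|T_\ep^n\|\geq|(T_\ep^nx)_0|=\sum_{k=0}^n\binom{n}{k}\ep^k(1-\ep)^{n-k}x_k\geq\frac34.$$
It follows that, for $n\geq n_0$,
\begin{equation}\label{eq:block}
\|T_{\ep_n}^n(I-T_{\ep_n})\|\geq\frac{\|T_{\ep_n}^n\|}{\|R(1,T_{\ep_n})\|}\geq\frac{3\ep_n}{80}.
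\end{equation}

Finally, let $T$ be the direct sum of the operators $T_{\ep_n}$, $n\geq n_0$, acting on the $\ell^1$-sum of the spaces $X_{\ep_n}$. Then $T$ is a contraction, and \eqref{eq:uniform} shows both that $\T\backslash\{1\}\subset\rho(T)$ and that the resolvent has the stated growth. Since $\|T^n\|\geq3/4$ for all $n\geq n_0$, the spectral radius of $T$ is $1$, and so $1\in\sigma(T)$. The estimate \eqref{eq:liminf} follows from \eqref{eq:epn} and \eqref{eq:block}.
\end{proof}

\begin{rem}
The range $\alpha>1$ cannot be enlarged. When $\alpha=1$ the operator $T$ is a Ritt operator, and it is well known that $\|T^n(I-T)\|=O(n^{-1})$ as $n\to\infty$ in this case; see \cite[Section~3.3]{BS}.
\end{rem}

On a Hilbert space the logarithm in \eqref{eq:poly} is superfluous. This is \cite[Theorem~3.10]{Se16}, which was originally proved using fractional powers, the moment inequality and a Phragm\'en-Lindel\"of argument. The proof below estimates $J(1)$ directly. A cut-off function is combined with Parseval's identity also in \cite{NS}, where more general resolvent bounds are treated, and the two integrations by parts occur in \cite{PS} for $\alpha=1$. The way in which the resolvent identity is used to obtain \eqref{eq:L2} is standard in proofs of the Gearhart-Pr\"uss theorem.

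\begin{thm}\label{thm:Hilbert}
Suppose that $T$ is a power-bounded operator on a complex Hilbert space $X$, that $\sigma(T)\cap\T=\{1\}$ and that $\alpha\geq1$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\|R(\e^{\ii\theta},T)\|=O(|\theta|^{-\alpha})$ as $\theta\to0$;
\item[(ii)] $\|T^n(I-T)\|=O(n^{-1/\alpha})$ as $n\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[\textsc{Proof}]
Assume (i), let $n\geq1$ and put $\ep:=n^{-1/\alpha}$. By Lemma~\ref{lem:low} it is enough to show that $\|J(1)\|\leq C\ep$. Here and below, $C$ denotes a constant which depends only on $T$ and $\alpha$ and may change from line to line. Write $R_\theta:=R(\e^{\ii\theta},T)$, so that $\|R_\theta\|\leq C|\theta|^{-\alpha}\leq Cn$ for $\theta\in E_\ep$. With $r:=1+1/n$, the resolvent identity reads $R_\theta=(I+n^{-1}\e^{\ii\theta}R_\theta)R(r\e^{\ii\theta},T)$. Hence Parseval's identity gives, for $x\in X$,
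\begin{equation}\label{eq:L2}
\int_{E_\ep}\|R_\theta x\|^2\,\dd\theta\leq C\int_{-\pi}^\pi\|R(r\e^{\ii\theta},T)x\|^2\,\dd\theta\leq C\sum_{j=0}^\infty\frac{\|T^jx\|^2}{r^{2j+2}}\leq Cn\|x\|^2.
\end{equation}
Since $T^*$ satisfies the same hypotheses as $T$, this holds also with $R_\theta^*$ in place of $R_\theta$.

Let $g(\theta):=\psi_\ep(\theta)(1-\e^{\ii\theta})$, and note that $|g^{(j)}(\theta)|\leq C|\theta|^{1-j}$ for $\theta\in E_\ep$ and $j=0,1,2$. The function $G(\theta):=g(\theta)R_\theta$, taken to be zero on $[-\ep,\ep]$, extends to a smooth $2\pi$-periodic function. Integrating by parts twice gives
$$J(1)=-\frac{1}{2\pi(n+1)^2}\int_{E_\ep}\e^{\ii(n+1)\theta}G''(\theta)\,\dd\theta.$$
Since $\partial_\theta R_\theta=-\ii\e^{\ii\theta}R_\theta^2$, one has $G''(\theta)=g''(\theta)R_\theta+R_\theta H_\theta R_\theta$, where
$$H_\theta:=\e^{\ii\theta}\big(g(\theta)-2\ii g'(\theta)\big)I-2\e^{2\ii\theta}g(\theta)R_\theta.$$
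On $E_\ep$, $\|H_\theta\|\leq C(1+|\theta|^{1-\alpha})\leq C\ep^{1-\alpha}=Cn\ep$. Thus, for unit vectors $x,y\in X$, the Cauchy-Schwarz inequality and \eqref{eq:L2} give
$$|(J(1)x,y)|\leq\frac{C}{n^2}\int_{E_\ep}\Big(|\theta|^{-1-\alpha}+n\ep\|R_\theta x\|\,\|R_\theta^*y\|\Big)\,\dd\theta\leq C\Big(\frac1n+\ep\Big).$$
Since $1/n\leq\ep$, this proves (ii).

The converse is obtained by the elementary argument of \cite[Theorem~2.4]{Se16}, which is included for completeness. For $\lambda\in\T\backslash\{1\}$ and $n\geq1$,
$$R(\lambda,T)=\sum_{j=0}^{n-1}\frac{T^j}{\lambda^{j+1}}+\frac{T^n(I-T)R(\lambda,T)-T^n}{\lambda^n(1-\lambda)}.$$
If (ii) holds, then there exists $n\leq C|1-\lambda|^{-\alpha}$ such that $\|T^n(I-T)\|\leq|1-\lambda|/2$. For this $n$ the identity gives $\|R(\lambda,T)\|\leq2M(n+|1-\lambda|^{-1})$, and (i) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} C.J.K.\ Batty, R.\ Chill and Y.\ Tomilov, Fine scales of decay of operator semigroups, \emph{J.\ Eur.\ Math.\ Soc.} 18 (2016), 853--929.

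\bibitem{BD} C.J.K.\ Batty and T.\ Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, \emph{J.\ Evol.\ Equ.} 8 (2008), 765--780.

\bibitem{BS} C.J.K.\ Batty and D.\ Seifert, Some developments around the Katznelson-Tzafriri theorem, \emph{Acta Sci.\ Math.\ (Szeged)} 88 (2022), 53--84.

\bibitem{BT} A.\ Borichev and Y.\ Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math.\ Ann.} 347 (2010), 455--478.

\bibitem{CS} R.\ Chill and D.\ Seifert, Quantified versions of Ingham's theorem, \emph{Bull.\ Lond.\ Math.\ Soc.} 48 (2016), 519--532.

\bibitem{Deb} G.\ Debruyne, A general quantified Ingham-Karamata Tauberian theorem, arXiv:2411.03809.

\bibitem{Dyn} E.M.\ Dyn'kin, An operator calculus based on the Cauchy-Green formula, \emph{Zap.\ Nauchn.\ Sem.\ LOMI} 30 (1972), 33--39.

\bibitem{GVW} G.\ Greiner, J.\ Voigt and M.\ Wolff, On the spectral bound of the generator of semigroups of positive operators, \emph{J.\ Operator Theory} 5 (1981), 245--256.

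\bibitem{Ing} A.E.\ Ingham, On Wiener's method in Tauberian theorems, \emph{Proc.\ London Math.\ Soc.\ (2)} 38 (1935), 458--480.

\bibitem{KT} Y.\ Katznelson and L.\ Tzafriri, On power bounded operators, \emph{J.\ Funct.\ Anal.} 68 (1986), 313--328.

\bibitem{Mar} M.M.\ Mart\'inez, Decay estimates of functions through singular extensions of vector-valued Laplace transforms, \emph{J.\ Math.\ Anal.\ Appl.} 375 (2011), 196--206.

\bibitem{MM} K.T.-R.\ McLaughlin and P.D.\ Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, \emph{Int.\ Math.\ Res.\ Pap.} (2006), Art.\ ID 48673.

\bibitem{NS} A.C.S.\ Ng and D.\ Seifert, Optimal rates of decay in the Katznelson-Tzafriri theorem for operators on Hilbert spaces, \emph{J.\ Funct.\ Anal.} 279 (2020), 108799.

\bibitem{PS} A.K.J.\ Pritchard and D.\ Seifert, Tauberian theorems for sequences and the Katznelson-Tzafriri theorem, arXiv:2502.15486.

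\bibitem{Se15} D.\ Seifert, A quantified Tauberian theorem for sequences, \emph{Studia Math.} 227 (2015), 183--192.

\bibitem{Se16} D.\ Seifert, Rates of decay in the classical Katznelson-Tzafriri theorem, \emph{J.\ Anal.\ Math.} 130 (2016), 329--354.

\end{thebibliography}

\end{document}
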